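\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mad}{\mathbf{Mad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\boxtimes$\par\vspace*{2ex}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Lagrange form of the mixed Littlewood conjecture\\ and self-similar arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
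\maketitle

\begin{abstract}
Let $c(\alpha)=\liminf |q|\cdot\|q\alpha\|$ be the Lagrange constant of $\alpha$. The Lagrange form of the $2$-adic Littlewood conjecture asserts that $\inf_n c(2^n\alpha)=0$ for every $\alpha$. We prove that this is false over the Gaussian integers: there is a complex number $\alpha$ for which the constants $c(2^n\alpha)$ are bounded away from zero. For real numbers we come within an arbitrarily small power of $n$. For every $\lambda>0$ there are an integer $N\ge2$ and a real $\alpha$ with $c(N^n\alpha)\gg n^{-\lambda}$. Both results are derived from a self-similar planar array of $2\times2$ matrices.
\end{abstract}

\section{Introduction}

This paper is concerned with the following question.
\begin{itemize}
\item[] {\em Can the multiples of a number by all powers of a fixed integer be badly approximable with one and the same constant?}
\end{itemize}
The constant may be measured by an infimum or by a lower limit. These choices lead to two different problems.

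\subsection{The mixed setup and the set $\mad_N$}

Let $N\ge2$ be an integer and let $\|\cdot\|$ be the distance to $\ZZ$. Put
$$
|q|_N:=\inf\{N^{-n}: q\in N^n\ZZ\}
$$
and, for $\lambda\ge0$,
$$
\mad_N^\lambda:=\{\alpha\in\RR:\ \liminf_{q\to\infty}q\cdot(\log q)^\lambda\cdot|q|_N\cdot\|q\alpha\|>0\}.
$$
For the constant sequence $(N,N,\ldots)$, the Mixed Littlewood Conjecture (MLC) of de Mathan \& Teuli\'e \cite{MT} says that $\mad_N^0$ is empty. Equivalently, every real $\alpha$ satisfies
\begin{equation}\label{mlc}
\inf_{n\ge0}\ \inf_{q\ge1}\ q\cdot\|qN^n\alpha\|=0 .
\end{equation}
They proved this for quadratic irrationals. For prime $N$, Einsiedler \& Kleinbock \cite{EK} showed that $\mad_N^0$ has Hausdorff dimension zero. In the other direction, Badziahin \& Velani \cite{BV} used generalised Cantor sets to show that $\mad_N^\lambda$ has full dimension when $\lambda>1$. Guided by volume heuristics, they proposed the following strengthening of MLC.
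\begin{itemize}
\item[] {\bf[ML1]}\quad $\mad_N^\lambda=\emptyset$ \ if \ $\lambda<1$.
\end{itemize}
Over function fields such heuristics are known to fail. Adiceam, Nesharim \& Lunnon \cite{ANL} disproved the $t$-adic analogue of MLC in characteristic three, and Lai \& Sprang \cite{LS} have done so in every odd characteristic. Their arguments depend on the arithmetic of finite fields.

\subsection{The Lagrange setup and the constants $c(N^n\alpha)$}

The {\em Lagrange constant} of $\alpha$ is
$$
c(\alpha):=\liminf_{q\to\infty}q\cdot\|q\alpha\| .
$$
Replacing the inner infimum in \eqref{mlc} by a lower limit gives the {\em Lagrange form} of the conjecture, which implies the original one.
\begin{itemize}
\item[] {\bf[B1]}\quad $\inf_{n\ge1} c(N^n\alpha)=0$ \ for every $\alpha$.
\end{itemize}
Einsiedler, Fishman \& Shapira \cite{EFS} proved that $\inf_m c(m\alpha)=0$ for every real $\alpha$, where $m$ runs over all positive integers. Badziahin, Bugeaud, Einsiedler \& Kleinbock \cite[\S3]{BBEK} asked whether $c(m\alpha)$ always tends to zero. They showed that $c(m\alpha)\ll 1/m$ whenever the continued fraction of $\alpha$ is eventually recurrent. For such $\alpha$ the constants $c(N^n\alpha)$ decay exponentially. The case $N=2$ of {\bf[B1]} is the conjecture B2LC of Vitorino \& Vukusic \cite{VV}, who state it with some reservation.

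The volume heuristic has something to say here too. Imposing the condition $c(N^n\alpha)\ge\epsilon_n$ for a single $n$ reduces the dimension by an amount comparable to $\epsilon_n$. If these conditions behaved independently, they could not all hold when $\sum\epsilon_n$ diverges. The natural counterpart of {\bf[ML1]} is therefore
\begin{itemize}
\item[] {\bf[B2]}\quad $\inf_{n\ge1} n^\lambda\, c(N^n\alpha)=0$ \ for every $\alpha$ \ if \ $\lambda<1$.
\end{itemize}

\subsection{The complex setup and the results}

All of the above makes sense for complex numbers. One lets $q$ run over $\ZZ[i]$, takes $\|\cdot\|$ to be the distance to $\ZZ[i]$, defines $|q|_N$ by divisibility in $\ZZ[i]$, and puts $c(\alpha):=\liminf_{|q|\to\infty}|q|\cdot\|q\alpha\|$. Our main result is that {\bf[B1]} is then false for $N=2$.

\begin{theorem}\label{th1}
There exist $\alpha\in\CC$ and $C>0$ such that
$$
|q|\cdot\|q\,2^n\alpha\|\ \ge\ C^{-1}
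$$
for all $n\ge1$ and all $q\in\ZZ[i]$ with $\log|q|\ge\exp(Cn)$. In particular
$$
\inf_{n\ge1}c(2^n\alpha)>0 .
$$
\end{theorem}

As far as we know, no real or complex number with this last property has appeared in the literature, with $2$ or any other integer $N\ge2$ as multiplier. The theorem shows that the $2$-adic Littlewood inequality fails once $|q|_2$ is truncated at a power of $\log|q|$.

\begin{corollary}\label{cor1}
There exist $\beta\in\CC$ and $\kappa>0$ such that
$$
\liminf_{|q|\to\infty}\ |q|\cdot\max\{|q|_2,(\log|q|)^{-\kappa}\}\cdot\|q\beta\|>0 .
$$
\end{corollary}

To see this, take $\beta=2\alpha$. Given a large $q$, write $q=2^nq'$ with $q'\in\ZZ[i]$ and with $n\le(\log\log|q|)/(2C)$ as large as possible. Then apply the theorem to $q'$ and $n+1$.

For real numbers the method loses a small power of $n$.

\begin{theorem}\label{th2}
Let $t\ge1$ be odd and let $N=3\cdot2^t$. There exist $\alpha\in\RR$ and $C>0$ such that
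$$
q\cdot\|qN^n\alpha\|\ \ge\ C^{-1}n^{-12/t}
$$
for all $n\ge1$ and all positive integers $q$ with $\log q\ge\exp(Cn)$.
\end{theorem}

\begin{corollary}\label{cor2}
For every $\lambda>0$ there exist an integer $N\ge2$ and a real number $\alpha$ with $\inf_{n\ge1}n^\lambda c(N^n\alpha)>0$.
\end{corollary}

Thus {\bf[B2]} is false for real numbers, and it cannot be repaired by replacing the threshold $1$ with any smaller positive number. We do not settle MLC or {\bf[ML1]}, and we do not settle {\bf[B1]} for real numbers. The obstacles are described in \S\ref{final}.

The construction draws on several earlier ideas. The description of orbits of a rank two diagonal group by labelled square tilings goes back to Mozes \cite{Mo}. Our local rules are modelled on Hirota's discrete sine-Gordon equation, as treated by Bobenko \& Pinkall \cite{BP}. The arrays are self-similar under a substitution $z\mapsto z^3$, much as the counterexamples in \cite{ANL,LS} are self-similar under squaring the variable. The identity behind the cubing is the one underlying Grover's fixed-point search \cite{Gr}. No result from these papers is needed in the proofs.

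\section{Preliminaries}

We treat two cases side by side:
\begin{itemize}
\item[(C)] $K=\QQ(i)$, \ $N=2$, \ $z=iN^\ell$;
\item[(R)] $K=\QQ$, \ $N=3\cdot2^t$ with $t$ odd, \ $z=N^\ell$.
\end{itemize}
Here $\ell$ is a fixed power of $3$, large enough for the proof of Theorem~\ref{th3}. Let $\oo$ be the ring of integers of $K$. For a place $\nu$ of $K$, let $|\cdot|_\nu$ extend the usual real or $p$-adic absolute value. The archimedean place is denoted by $\infty$ and the unique place above $2$ by $2$.

The group $\PGL_2(K_\nu)$ acts by isometries on a space $X_\nu$ with boundary $\PP^1(K_\nu)$. This is the hyperbolic plane or hyperbolic $3$-space if $\nu=\infty$, and the Bruhat--Tits tree otherwise \cite{Se}. We scale the metric $d_\nu$ so that $\mathrm{diag}(\mu,1)$ translates its axis by $\bigl|\log|\mu|_\nu\bigr|$. A sequence of points $(p_r)$ is a {\em quasi-geodesic} with constant $C$ if
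$$
C^{-1}|r-r'|-C\ \le\ d_\nu(p_r,p_{r'})\ \le\ C|r-r'| .
$$
We use three standard facts.
\begin{itemize}
\item[\bf F1.] A matrix with eigenvalues $\mu_1,\mu_2$ moves every point by at least $\log|\mu_1/\mu_2|_\nu$.
\item[\bf F2.] Let $\nu$ be finite, let $o$ be the vertex given by a lattice, and let $\|\cdot\|_o$ be the operator norm attached to that lattice. Then $d_\nu(o,go)=\log(\|g\|_o^2/|\det g|_\nu)$.
\item[\bf F3.] A quasi-geodesic segment or ray is at bounded Hausdorff distance from the geodesic with the same endpoints. The bound depends only on $C$ and $X_\nu$; see \cite[III.H.1.7 and III.H.3.1]{BH}.
\end{itemize}
Let $o_\infty$ be the point fixed by the unitary matrices. For finite $\nu\nmid N$ let $o_\nu$ be the vertex fixed by $\GL_2(\oo_\nu)$. Base points for $\nu\mid N$ are chosen in Lemma~\ref{fix}. Implied constants may depend on $K,N,\ell$, on the matrices $I,J$ below and on $\alpha$, but on nothing else.

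\subsection{The basic strategy}

Every $g\in\PGL_2(K)$ is represented by a matrix over $\oo$ with coprime entries. Write $\deg g$ for the modulus of its determinant, and put
$$
D:=\mathrm{diag}(N,1).
$$
For $\lambda\ge0$, call a point $\alpha\in\PP^1(K_\infty)$ {\em $\lambda$-good} if there is a constant $C$ with the following property. For every $n\ge1$ and every point $x$ on the ray $[o_\infty,\alpha)$ with $d_\infty(o_\infty,x)\ge\exp(Cn)$, there is $g\in\PGL_2(K)$ such that
\begin{equation}\label{good}
d_\infty(x,go_\infty)\le C\qquad\text{and}\qquad\deg(D^ng)\le Cn^\lambda .
\end{equation}

\begin{lemma}\label{crit}
If $\alpha$ is $\lambda$-good then $\alpha\in K_\infty$, and $|q|\cdot\|qN^n\alpha\|\gg n^{-\lambda}$ for all $n\ge1$ and $q\in\oo$ with $\log|q|\ge\exp(Cn)$.
\end{lemma}

\proof Let $x$ be the point of the ray at distance $\tau\ge\exp(Cn)$ from $o_\infty$, and take $g$ as in \eqref{good}. Let $\gamma$ be a matrix over $\oo$ with coprime entries representing $D^ng$. Its adjugate $\gamma^*$ is integral, so $|\gamma^*v|\ge1$ for every non-zero $v\in\oo^2$.

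If $\alpha=(1:0)$ then $g=\mathrm{diag}(e^\tau,1)\,b$ with $b$ in a fixed compact set. Taking $n=1$ and $\tau\to\infty$ gives $\gamma^*(1,0)^T\to0$, a contradiction. So $\alpha\in K_\infty$. Writing $e^\tau=N^nQ^2$, we now have in $\PGL_2(K_\infty)$
$$
g=\begin{pmatrix}e^{-\tau}&\alpha\\0&1\end{pmatrix}b,\qquad
\gamma^*=b^{-1}\begin{pmatrix}Q&-QN^n\alpha\\0&Q^{-1}\end{pmatrix},
$$
again with $b$ in a fixed compact set. Comparing determinants and taking $v=(p,q)^T$, we obtain
$$
1\le C'n^{\lambda/2}\max\{Q\,|p-qN^n\alpha|,\ |q|/Q\}
$$
for a constant $C'\ge1$. The choice $Q=2C'n^{\lambda/2}|q|$ is permitted, because it gives $\tau\ge\log|q|$. It yields $1\le2C'^2n^\lambda|q|\cdot|p-qN^n\alpha|$ for every $p\in\oo$.
\qed

Theorems~\ref{th1} and~\ref{th2} therefore follow from the next two statements.

\begin{proposition}\label{prop1}
In case {\rm(C)} there is a $0$-good point.
\end{proposition}

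\begin{proposition}\label{prop2}
In case {\rm(R)} there is a $(12/t)$-good point.
\end{proposition}

The matrices $g$ in \eqref{good} depend on two parameters, $x$ and $n$. We shall find them in a planar array. Moving horizontally in the array will advance along a geodesic of $X_\infty$. Moving vertically will advance along a geodesic of $X_\nu$ for each $\nu\mid N$.

\subsection{A framework of arrays}\label{frame}

\noindent{\bf The parameters.} For $2\times2$ matrices $X,Y$ of trace zero, the matrix $XY+YX$ is scalar. Put $\langle X,Y\rangle:=(XY+YX)/6$. If $Y$ is invertible then
\begin{equation}\label{refl}
YXY^{-1}=-X+2\,\frac{\langle X,Y\rangle}{\langle Y,Y\rangle}\,Y .
\end{equation}

\begin{lemma}\label{IJ}
There are matrices $I,J\in M_2(K)$ of trace zero with
$$
I^2=-3,\qquad J^2=3,\qquad\langle I,J\rangle=z .
$$
\end{lemma}

\proof Given $u,v\in K$ with
\begin{equation}\label{norm}
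u^2+3v^2=1+z^2,
\end{equation}
we may take
$$
I=\begin{pmatrix}0&-3\\1&0\end{pmatrix},\qquad J=-zI+\begin{pmatrix}3v&3u\\u&-3v\end{pmatrix}.
$$
In case (R) we have $z=6y^2$ with $y\in\ZZ$, and $(u,v)=(z-1,2y)$ is a solution. In case (C), note that $(0,i)$ solves \eqref{norm} when $z^2=-4$. The values of $u^2+3v^2$ are closed under multiplication, and $1+z^6=(1+z^2)\bigl((z^2-\frac12)^2+\frac34\bigr)$. So solubility passes from $z$ to $z^3$, and hence to $z^2=-4^\ell$.
\qed

Note that $I$ is not the identity matrix, which we write as $1$. Put
$$
R:=3+I,\qquad S:=1+J,\qquad P:=(z-1)I+(z+1)J .
$$
Then $\langle P,I\rangle=\langle P,J\rangle=z^2+1$ and $\det P=-6z(z^2+1)$. By \eqref{refl},
\begin{equation}\label{Pconj}
P^{-1}IP=-I+P/z,\qquad J':=P^{-1}JP=-J+P/z=\frac{(z-1)I+J}{z}.
\end{equation}
In particular $\langle I,J'\rangle=1/z$.

To each {\em label} $j\in\ZZ/6\ZZ$ attach a vector $(a_j,b_j)$ and an integer $\sigma(j)$ as follows.
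$$
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
(a_j,b_j)&(1,0)&(3,1)&(1,1)&(0,1)&(-1,1)&(-3,1)\\
\sigma(j)&0&1&1&0&-1&-1
\end{array}
$$
Since $\sigma(j)$ is proportional to $\sin(\pi j/3)$,
\begin{equation}\label{sigma}
\sigma(j-1)+\sigma(j+1)=\sigma(j),\qquad\sigma(3j)=0,\qquad\sigma(3-j)=\sigma(j).
\end{equation}
Define $O_j:=a_j+b_jI$ and $E_j:=(a_j+b_jJ)P$. Direct multiplication shows that, in $\PGL_2(K)$,
\begin{equation}\label{OE}
R^6=J^2=1,\qquad O_j=R^j,\qquad E_j=S^{\sigma(j)}J^jP .
\end{equation}
Moreover, for all $a$ and $b$,
$$
\tr\bigl((a+bJ)P(a-bI)\bigr)=a^2\tr P+ab\,(\tr JP-\tr PI)-b^2\tr JPI=0 .
$$
So $E_jO_j^{-1}$ has trace zero, and in $\PGL_2(K)$
\begin{equation}\label{cell}
(E_jO_j^{-1})^2=1 .
\end{equation}

\vspace*{1ex}

\noindent{\bf The construction.} Divide the plane into unit {\em cells} with vertices in $\ZZ^2$. A vertex is {\em even} or {\em odd} according to the sum of its coordinates. A {\em region} is a finite or infinite rectangle made of cells, or a staircase
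\begin{equation}\label{stair}
\bigcup_{k\ge0}\ [x_k,\infty)\times[0,3^k]\qquad(0=x_0<x_1<\cdots\ \text{integers}).
\end{equation}
An {\em array} assigns a label to each cell of a region, with the same parity as the lower left vertex of the cell. It is {\em admissible} if the labels $j_1,j_2,j_3,j_4$ around each interior vertex, taken in cyclic order, satisfy
\begin{equation}\label{rules}
\begin{array}{cl}
j_1+j_3=j_2+j_4&\text{at an odd vertex,}\\[1ex]
\sigma(j_1)+\sigma(j_3)=\sigma(j_2)+\sigma(j_4)&\text{at an even vertex.}
\end{array}
\end{equation}
In particular, every array with one row is admissible.

\begin{lemma}\label{frames}
To the edges $e$ of an admissible array one can assign elements $g_e\in\PGL_2(K)$ with the following property. If $e$ is a horizontal side and $f$ a vertical side of a cell with label $j$, then $g_f=g_eO_j$ when they meet at an odd vertex, and $g_f=g_eE_j$ when they meet at an even vertex. The assignment is unique up to a common factor on the left.
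\end{lemma}

\proof Join the midpoints of adjacent sides of each cell. This gives a connected planar graph with one bounded face for each cell and one for each interior vertex. It suffices to check that the prescribed transitions have trivial product around each face. For a cell this is \eqref{cell}. For a vertex the product is
$$
O_{j_1}O_{j_2}^{-1}O_{j_3}O_{j_4}^{-1}\qquad\text{or}\qquad E_{j_1}E_{j_2}^{-1}E_{j_3}E_{j_4}^{-1}.
$$
It is trivial by \eqref{OE} and \eqref{rules}, since $S$ commutes with $J$ and $j_1-j_2+j_3-j_4$ is even.
\qed

We call $g_e$ the {\em frame} of $e$. If $e,e'$ are consecutive edges on a grid line, $g_e^{-1}g_{e'}$ is the {\em joint} at their common vertex. Let $j,j'$ be the labels of the cells bordering $e,e'$ on one side of the line. Then $j-j'$ is odd, and the joint is given by the table
\begin{equation}\label{joints}
\begin{array}{c|cc}
&\text{odd vertex}&\text{even vertex}\\\hline
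\rule{0pt}{2.6ex}\text{horizontal line}&R^{j-j'}&S^{\sigma(j)-\sigma(j')}J\\
\text{vertical line}&R^{j'-j}&P^{-1}S^{\sigma(j')-\sigma(j)}JP .
\end{array}
\end{equation}
So horizontal joints alternate between the forms $u+I$ and $v+J$, and vertical joints between $u+I$ and $v+J'$, where
$$
u\in\{0,\pm3\},\qquad v\in\{0,\pm\tfrac32,\pm3\}.
$$
The joints $R^{\pm1}=\pm3+I$, $J$ and $J'$ are called {\em standard}.

We now define a substitution $\Theta$ on arrays. It replaces the cell with lower left vertex $(m,n)$ and label $j$ by the block
\begin{equation}\label{block}
\begin{array}{|c|c|c|}\hline
4-j&j-1&j\\\hline
j-1&3j&j+1\\\hline
j&j+1&2-j\\\hline
\end{array}
\end{equation}
with lower left vertex $(3m,3n)$. The block is reflected left to right if $m$ is odd, and top to bottom if $n$ is odd. The square of side $3^k$ which $\Theta^k$ produces from one cell is a {\em tile of level $k$}.

\begin{lemma}\label{subst}
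The substitution $\Theta$ takes admissible arrays to admissible arrays. Along each side of a tile, all joints strictly between the corners are standard.
\end{lemma}

\proof The parity condition on labels is clearly preserved. With the prescribed reflections, every vertex of a block has the parity it has in \eqref{block} when the lower left corner is even. There are three kinds of vertex to check.

At the two even vertices inside a block, the rule reads $\sigma(j)+\sigma(3j)=\sigma(j-1)+\sigma(j+1)$, which holds by \eqref{sigma}. At the two odd ones it reads $2(j+1)=3j+(2-j)$ and $2(j-1)=3j+(4-j)$, which hold modulo $6$.

Next take a vertex on a side of a block, other than a corner. If it is odd, the two labels of the block next to it differ by a constant $\pm1$ independent of $j$. If it is even, they add up to $3$ and so have the same value of $\sigma$. The neighbouring block is given by the mirror image of the same formulae, so \eqref{rules} holds. By \eqref{joints}, the joint along the side is standard.

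Finally, the four blocks at a corner all present the same corner of \eqref{block}. At an even corner the labels are the old ones. At an odd corner they are obtained from the old ones by $j\mapsto2-j$ throughout, or by $j\mapsto4-j$ throughout. So \eqref{rules} is inherited, and a standard joint stays standard. The second assertion follows by induction on the level.
\qed

\noindent{\bf The results.} Consider the subgroups
$$
\Gamma:=\langle R,S,J,P\rangle\qquad\text{and}\qquad\Delta:=\langle R,S^2,J\rangle
$$
of $\PGL_2(K)$. If one frame of an array lies in $\Gamma$ then they all do. The standard horizontal joints lie in $\Delta$.

\begin{lemma}\label{fix}
\begin{itemize}
\item[\rm(i)] For finite $\nu\nmid N$ the orbit $\Gamma o_\nu$ is bounded. It is a single point for all but finitely many $\nu$.
\item[\rm(ii)] There is a vertex $o_2\in X_2$ which is fixed by $\Delta$ and satisfies $d_2(o_2,go_2)\le-\log|\det g|_2$ for every non-singular $g$ in the ring $\oo[I,J]$.
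\item[\rm(iii)] In case {\rm(R)} there is a point $o_3\in X_3$ fixed by $R$, $S$ and $J$.
\end{itemize}
\end{lemma}

\proof Let $\nu\nmid2$ be finite. The matrices $1,I,J,IJ/3$ are linearly independent because $z^2\ne-1$. By the relations of Lemma~\ref{IJ}, their $\oo_\nu$-span is closed under multiplication. This order equals $M+\frac13M^2$, where $M=\oo_\nu I+\oo_\nu J$.

By \eqref{refl}, conjugation by $I$ or $J$ preserves $M$. The matrices $1+I$ and $1+J$ have determinants $4$ and $-2$, so they are units of the order. Since $R=I(1+I)^{-1}$ in $\PGL_2(K)$, the order is normalised by $R$, $S$ and $J$. If $\nu\nmid z$, then \eqref{Pconj} shows that it is normalised by $P$ as well. The normaliser of an order is compact in $\PGL_2(K_\nu)$, and so it fixes a point of the tree. This gives (iii) and the first part of (i). The second part holds because $\Gamma$ is finitely generated.

For (ii) put $\omega=(1+I)/2$. Then $\omega^2=\omega-1$ and $\omega J+J\omega=J+3z$, so $1,\omega,J,\omega J$ span an order over $\oo_2$. Let $o_2$ be the vertex of a lattice preserved by this order. The elements $R/2=1+\omega$, $S^2/2=2+J$ and $J$ of the order have odd determinants. Both claims now follow from (F2).
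\qed

For $\nu\mid N$ put $h_\nu:=-\log|z|_\nu$.

\begin{theorem}\label{th3}
In every admissible array the following hold, with constants independent of the array and of the line.
\begin{itemize}
\item[\rm(i)] Along a horizontal line, the points $g_eo_\infty$ form a quasi-geodesic.
\item[\rm(ii)] Along a vertical line, the points $g_eo_\nu$ form a quasi-geodesic for each $\nu\mid N$.
\item[\rm(iii)] If two edges $e,e'$ of a vertical line are separated by $r$ joints, all of them standard, then $d_\nu(g_eo_\nu,g_{e'}o_\nu)=rh_\nu+O(1)$ for each $\nu\mid N$.
\end{itemize}
\end{theorem}

\proof There are finitely many possible joints. So the upper bounds in (i) and (ii) are clear, and we may discard a joint at either end of a product. It suffices to consider a product $w$ of $r'$ factors of the form $(u+I)(v+Y)$. Here $Y=J$ and $\nu=\infty$, or else $Y=J'$ and $\nu\mid N$. In both cases $\zeta:=\langle I,Y\rangle$ satisfies $|\zeta|_\nu\ge2^\ell$.

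Over an algebraic closure of $K_\nu$ the pair $(I,Y)$ is conjugate to
$$
\begin{pmatrix}\sqrt{-3}&\beta\\0&-\sqrt{-3}\end{pmatrix},\quad
\begin{pmatrix}\sqrt3&0\\\beta&-\sqrt3\end{pmatrix},\qquad\text{where }\ \beta^2=6\zeta-2\sqrt{-3}\sqrt3 .
$$
Indeed, both pairs generate the full matrix algebra with the same multiplication table. In these coordinates
$$
(u+I)(v+Y)=\beta^2\left(\begin{pmatrix}1&0\\0&0\end{pmatrix}+O(|\beta|_\nu^{-1})\right)
$$
with an absolute implied constant. Let $\ell$ be large. Then each factor maps the cone $\{(x,y):|y|_\nu\le|x|_\nu\}$ into itself, and multiplies $|x|_\nu$ by at least $|\beta|_\nu^2/2$ there. So $w$ has spectral radius at least $(|\beta|_\nu^2/2)^{r'}$. On the other hand $|\det w|_\nu\le72^{r'}$. For large $\ell$, (F1) gives $d_\nu(o_\nu,wo_\nu)\ge r'$. This proves (i) and (ii).

If $\nu$ is finite, the largest entry of $w$ in these coordinates has absolute value exactly $|\beta|_\nu^{2r'}=|6/z|_\nu^{r'}$. If all the joints are standard then $\det w=(-36)^{r'}$. A fixed change of coordinates alters norms by a bounded factor. So (F2) gives $d_\nu(o_\nu,wo_\nu)=2r'h_\nu+O(1)$, which is (iii).
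\qed

Theorem~\ref{th3} does not say which geodesics the vertical lines follow. To make contact with multiplication by $N$, they must follow the axis of $D$. Let $\varpi:=(1:0)$. For $\nu\mid N$, the point $D^{-n}o_\nu$ lies within $O(1)$ of the point of the ray $[o_\nu,\varpi)$ at distance $nh_\nu/\ell$ from $o_\nu$.

\begin{theorem}\label{th4}
The matrices $I,J$ in Lemma~\ref{IJ} can be chosen so that the following holds. There is an admissible array on a staircase \eqref{stair} with $x_k\le\exp O(3^k)$, with frames in $\Gamma$, such that
\begin{itemize}
\item[\rm(a)] each strip $[x_k,\infty)\times[0,3^k]$ is a row of tiles of level $k$;
\item[\rm(b)] the frames on the bottom line lie in $\Delta$;
\item[\rm(c)] for every edge $e$ and every $\nu\mid N$, the point $g_eo_\nu$ lies within $O(1)$ of the ray $[o_\nu,\varpi)$.
\end{itemize}
\end{theorem}

The proof occupies \S\ref{prelim4} and \S\ref{proof4}. We first deduce the two propositions.

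\section{Proof of Proposition \ref{prop1} modulo Theorem \ref{th4}}\label{sec3}

Take the array of Theorem~\ref{th4}. By Theorem~\ref{th3}(i), the points $g_eo_\infty$ on its bottom line converge to some $\alpha\in\PP^1(K_\infty)$. Fix $n\ge1$. Stages 1 and 2 below apply in both cases (C) and (R).

\vspace*{2ex}

\noindent{\em Stage 1.} We select one frame on each vertical line. Along such a line, the points $g_eo_2$ start within $O(1)$ of $o_2$, form a quasi-geodesic, and stay within $O(1)$ of $[o_2,\varpi)$. Hence there is a constant $C_1\ge1$ such that they pass within $O(1)$ of $D^{-n}o_2$ below height $C_1n$, provided that the line reaches this height.

Let $k$ be the least integer with $3^k\ge C_1n$, and put $L:=x_k+3^k$. Then
\begin{equation}\label{kL}
3^k\asymp n\qquad\text{and}\qquad L\le\exp O(n).
\end{equation}
For each integer $m\ge x_k$ we can choose an edge $\{m\}\times[n_m,n_m+1]$, with $0\le n_m<3^k$, whose frame $g_m$ satisfies
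\begin{equation}\label{at2}
d_2(g_mo_2,D^{-n}o_2)=O(1).
\end{equation}
The frames of two sides of a cell differ on the right by an element of a fixed finite set. So the edge $\{m+1\}\times[n_m,n_m+1]$ also satisfies \eqref{at2}, with a larger constant. Theorem~\ref{th3}(ii) gives $|n_{m+1}-n_m|=O(1)$, and therefore
\begin{equation}\label{steps}
d_\infty(g_mo_\infty,g_{m+1}o_\infty)=O(1).
\end{equation}

\noindent{\em Stage 2.} Each horizontal line of the strip $[x_k,\infty)\times[0,3^k]$ gives a quasi-geodesic ray in $X_\infty$. It stays within $O(3^k)$ of the one given by the bottom line, so it also converges to $\alpha$. It starts at distance $O(L)$ from $o_\infty$.

Two geodesic rays to $\alpha$ which start $O(L)$ apart are within $O(1)$ of each other after length $O(L)$. So by (F3) there is an integer $m_0\ge x_k$ with $m_0=O(L)$ such that $g_mo_\infty$ is within $O(1)$ of $[o_\infty,\alpha)$ for all $m\ge m_0$. These points start at distance $O(L)$ from $o_\infty$, move in bounded steps by \eqref{steps}, and tend to $\alpha$. In view of \eqref{kL} there is a constant $C$, independent of $n$, with the following property.
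\begin{equation}\label{cover}
\parbox{0.82\textwidth}{Every point of $[o_\infty,\alpha)$ at distance at least $\exp(Cn)$ from $o_\infty$ lies within $C$ of some $g_mo_\infty$.}
\end{equation}

\noindent{\em Stage 3.} By \eqref{at2}, the element $D^ng_m$ moves $o_2$ by $O(1)$. For finite $\nu\nmid N$ the matrix $D$ fixes $o_\nu$. So by Lemma~\ref{fix}(i), $D^ng_m$ moves $o_\nu$ by $O(1)$, and it fixes $o_\nu$ for all $\nu$ outside a fixed finite set. In case (C) this accounts for every finite place, and (F2) gives $\deg(D^ng_m)=O(1)$. Together with \eqref{cover}, this shows that $\alpha$ is $0$-good.
\qed

\section{Proof of Proposition \ref{prop2} modulo Theorem \ref{th4}}\label{sec4}

We are now in case (R), and we keep the notation of \S\ref{sec3}. Only the place $3$ remains to be examined. For this we need to locate the heights $n_m$. Note that
$$
h_2=t\ell\log2\qquad\text{and}\qquad h_3=\ell\log3 .
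$$

\begin{lemma}\label{drift}
Let $e$ be a vertical edge at height $r$ in a tile of level $k$ whose bottom frames lie in $\Delta$. Then
$$
d_3(o_3,g_eo_3)=rh_3+O(1),\qquad
|d_2(o_2,g_eo_2)-rh_2|\le12k\log2+O(1).
$$
\end{lemma}

\proof All horizontal joints fix $o_3$. So, up to $O(1)$, the first distance is unchanged if we move $e$ to the left side of the tile. There Lemma~\ref{subst} and Theorem~\ref{th3}(iii) apply.

For an edge $f$, let $y(f)$ be the ordinate of its odd endpoint. We claim that edges $f,f'$ of the tile with a common vertex satisfy
\begin{equation}\label{local}
d_2(g_fo_2,g_{f'}o_2)\le h_2|y(f)-y(f')|+2\log2,
\end{equation}
and that the term $2\log2$ may be omitted if they form a standard joint. At an odd vertex the transition is a power of $R$, which fixes $o_2$. At an even vertex we use Lemma~\ref{fix}(ii) in three cases.
\begin{itemize}
\item Both edges are horizontal. The transition lies in $\Delta$ or $S\Delta$, and $\det S=-2$. The standard joint $J$ lies in $\Delta$.
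\item The edges are perpendicular. Then $|y(f)-y(f')|=1$. The transition is $E_j^{\pm1}$, and $\det E_j=-6z(z^2+1)(a_j^2-3b_j^2)$, where $4\nmid a_j^2-3b_j^2$.
\item Both edges are vertical. Then $|y(f)-y(f')|=2$. By \eqref{Pconj}, the matrix $z(v+J')$ lies in $\oo[I,J]$, and its determinant is $z^2(v^2-3)$. Here $v^2-3\in\{-3,-\frac34,6\}$, and the value is $-3$ for the standard joint.
\end{itemize}
This proves the claim.

Within a tile of level $s+1$, any corner of a subtile of level $s$ is joined to the lower left corner by at most six sides of subtiles of level $s$, moving only left or down. Iterating, we join an endpoint of $e$ to the lower left corner of the whole tile by a path which never rises and consists of at most $6k$ sides of tiles. By Lemma~\ref{subst}, all but at most $6k$ transitions on this path are standard joints. Summing \eqref{local} gives
$$
d_2(o_2,g_eo_2)\le rh_2+12k\log2+O(1).
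$$
Let $f$ be the top edge of the left side. The same argument, moving left or up, gives
$$
d_2(g_eo_2,g_fo_2)\le(3^k-r)h_2+12k\log2+O(1).
$$
But $d_2(o_2,g_fo_2)=3^kh_2+O(1)$ by Theorem~\ref{th3}(iii). The triangle inequality gives the required lower bound.
\qed

By Theorem~\ref{th4}(a,b), the lemma applies to the edges chosen in Stage 1. Comparing it with \eqref{at2}, we get
$$
\Bigl|n_m-\frac n\ell\Bigr|\le\frac{12k}{t\ell}+O(1).
$$
The points $g_mo_3$ and $D^{-n}o_3$ both lie within $O(1)$ of $[o_3,\varpi)$. Their distances from $o_3$ are $n_mh_3+O(1)$ and $nh_3/\ell+O(1)$. Hence, by \eqref{kL},
$$
d_3(o_3,D^ng_mo_3)\le\frac{12}{t}\,k\log3+O(1)=\frac{12}{t}\log n+O(1).
$$
The other finite places were dealt with in Stage 3. So $\deg(D^ng_m)\ll n^{12/t}$, and \eqref{cover} shows that $\alpha$ is $(12/t)$-good.
\qed

\section{Preliminaries for Theorem \ref{th4}}\label{prelim4}

The staircase will be assembled from pieces of increasing level. The pieces of level $k$ leave the direction of the vertical lines unchanged to a depth of about $3^kh_\nu$ in $X_\nu$. Beyond that depth they move it, and we use this freedom to turn it towards $\varpi$. For now, $I,J$ is any pair as in Lemma~\ref{IJ}.

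\subsection{Dominoes}

A {\em domino of level $k$} is one of the two arrays $\Theta^k(2,j)$ with $j\in\{1,5\}$. Here $(2,j)$ is a row of two cells starting at the origin. We also consider the row of three tiles $\Theta^k(2,j,2)$, with the frame of the first bottom edge equal to $1$. Its third tile is a translate of its first. Denote the frame of the first bottom edge of the third tile by $A_k$ if $j=1$, and by $B_k$ if $j=5$.

\begin{lemma}\label{AB}
All joints on the bottom line of $\Theta^k(2,j,2)$ lie in $\Delta$. Moreover
$$
A_k=(3+I_k)J,\qquad B_k=I_k(3-2J),
$$
where $I_k\in M_2(K)$ has trace zero, $I_k^2=-3$ and $\langle I_k,J\rangle=z^{3^k}$.
\end{lemma}

\proof For $k=0$ the two joints are $R,J$ if $j=1$. If $j=5$ they are $R^3=I$ and $S^{-2}J=3-2J$. So the lemma holds with $I_0=I$.

Under $\Theta$, a pair $j,j'$ of bottom labels on either side of an odd vertex becomes
$$
j,\quad j+1,\quad 2-j,\quad 2-j',\quad j'+1,\quad j' .
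$$
By \eqref{joints}, the joints at the old even vertices are unchanged. A joint $R^r$ at an old odd vertex is replaced by the five joints $R^{-1},J,R^{-r},J,R$. This proves the first assertion by induction.

Put $U=R^{-1}J$ and $I_1=-UIU^{-1}$. The product of the five joints is $UR^{-r}U^{-1}=(3+I_1)^r$. Thus the effect of $\Theta$ on the product of the bottom joints is to replace the pair $(I,J)$ by $(I_1,J)$.

To compute $\langle I_1,J\rangle$, write $J=-zI+Y$. Then $Y$ anticommutes with $I$ and $\langle Y,Y\rangle=1+z^2$. Since $RYR^{-1}=\frac12(1+I)Y$, we have
$$
\langle I,RJR^{-1}\rangle=z,\qquad\langle J,RJR^{-1}\rangle=-z^2+\tfrac12(1+z^2)=\tfrac12(1-z^2).
$$
By \eqref{refl}, $JIJ^{-1}=-I+2zJ$. Therefore
$$
\langle I_1,J\rangle=\langle I-2zJ,\ RJR^{-1}\rangle=z-z(1-z^2)=z^3 .
$$
This calculation is valid for any value of $\langle I,J\rangle$, so it can be iterated.
\qed

\begin{lemma}\label{dense}
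The element $A_k$ has infinite order. The operators $\Ad A_k$ and $\Ad B_k$ generate $\mathrm{End}_K(\slt(K))$ as an algebra over $\QQ$.
\end{lemma}

\proof Put $\zeta=z^{3^k}$. The matrices in Lemma~\ref{AB} have determinants $-36$ and $-9$, and
$$
\tr A_k=6\zeta,\qquad\tr B_k=-12\zeta,\qquad\tr A_kB_k=-18(4\zeta^2-3\zeta+2).
$$
As $|\zeta|>2$, both are loxodromic in $\PGL_2(\CC)$. Fricke's identity gives
$$
\tr(A_kB_kA_k^{-1}B_k^{-1})-2=-12\zeta(\zeta^2+1)\ne0,
$$
so they have no common fixed point. Hence they generate a Zariski dense subgroup of $\PGL_2(\CC)$, whose adjoint representation is irreducible. By Burnside's theorem, the $\QQ$-algebra $\mathcal A$ in question spans $\mathrm{End}_K(\slt(K))\cong M_3(K)$ over $K$. This settles case (R).

In case (C), $\mathcal A\cap i\mathcal A$ is a two-sided ideal of $M_3(K)=\mathcal A+i\mathcal A$. If it is non-zero we are done. Otherwise $M_3(K)=\mathcal A\otimes_\QQ K$, so all elements of $\mathcal A$ have rational trace. But
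$$
\tr\Ad(A_kB_k)=(4\zeta^2-3\zeta+2)^2-1 .
$$
This is not real, since $\zeta$ is a non-zero integer multiple of $i$.
\qed

\subsection{The direction of the vertical lines}

The tiles $\Theta^k(2)$ are nested, because the lower left entry of \eqref{block} is $j$. Give their first bottom edge the frame $1$. Their left sides make up an infinite vertical line with standard joints. For $\nu\mid N$, the points $g_eo_\nu$ on this line converge to some $\xi_\nu\in\PP^1(K_\nu)$. Let $\Sigma_{k,\nu}$ be the initial segment of $[o_\nu,\xi_\nu)$ of length $3^kh_\nu$.

\begin{lemma}\label{seg}
Let $\nu\mid N$ and $j\in\{1,5\}$. For every edge $e$ of $\Theta^k(2,j,2)$, the point $g_eo_\nu$ lies within $O(1)$ of $\Sigma_{k,\nu}$. The elements $A_k$ and $B_k$ fix $\Sigma_{k,\nu}$ pointwise, apart from a final piece of length $O(1)$.
\end{lemma}

\proof Let $T$ be the far end of $\Sigma_{k,\nu}$. By Theorem~\ref{th3} and (F3), the top edge of the left side sends $o_\nu$ to within $O(1)$ of $T$. All joints on the top line, with at most two exceptions, are standard and so fix $o_\nu$. Thus every frame on the top line sends $o_\nu$ to within $O(1)$ of $T$. Every frame on the bottom line fixes $o_\nu$.

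Each vertical line therefore gives a quasi-geodesic whose ends are within $O(1)$ of $o_\nu$ and $T$. By (F3) the first assertion holds for vertical edges, and hence for all edges.

The frames of the third tile are those of the first multiplied on the left by $A_k$ or $B_k$. So these two elements move $T$ by $O(1)$. They also fix $o_\nu$. In a tree this implies the second assertion.
\qed

\section{Proof of Theorem \ref{th4}}\label{proof4}

Put $K_N:=\prod_{\nu\mid N}K_\nu$, $\oo_N:=\prod_{\nu\mid N}\oo_\nu$ and $\ZZ_N:=\prod_{p\mid N}\ZZ_p$. For $s\ge1$ let $\GG(s)$ be the image of $1+N^sM_2(\oo_N)$ in $\PGL_2(K_N)$. Let $\mathcal K\subset\PGL_2(K_N)$ be the product of the stabilisers of the points $o_\nu$. It is a compact group containing $\Delta$.

Let $H_k$ be the closure in $\mathcal K$ of the semigroup generated by $A_k$ and $B_k$. A closed subsemigroup of a compact group is a group, so $H_k$ is a group.

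\subsection{The group $H_k$ is open}

\begin{lemma}\label{open}
There are integers $s_k\ll3^k$ such that $H_k\supset\GG(s_k)$.
\end{lemma}

\proof The subgroup $\mathcal K\cap\GG(3)$ has finite index in $\mathcal K$. So there is an integer $M\ge1$, independent of $k$, with $A_k^M\in\GG(3)$. Dividing by half the trace, we represent $A_k^M$ by $1+X$, where $X\in\slt(K)$ and $X\equiv0\pmod{N^2}$. By Lemma~\ref{dense}, $X\ne0$.

Since $X^2$ is scalar, $\log(1+X)$ is a scalar plus $\mu X$, where $\mu=\sum_{r\ge0}X^{2r}/(2r+1)$ is a unit of $\oo_N$. Hence $A_k^M=\exp(\mu X)$ in $\PGL_2(K_N)$.

Consider the $\QQ$-span of the conjugates of $X$ by words in $A_k,B_k$ of at most a given length. By Lemma~\ref{dense}, it grows strictly with the length until it is all of $\slt(K)$, which has dimension $d\le6$ over $\QQ$. So there is a $\QQ$-basis $X_1,\ldots,X_d$ consisting of conjugates of $X$ by words of length at most $5$.

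The elements $A_k$ and $B_k$ are products of $2\cdot3^k$ joints. So they are represented by matrices over $\oo$ with entries of size $\exp O(3^k)$. It follows that the coordinates of the $X_b$ in a $\ZZ$-basis of $\slt(\oo)$ are rationals with numerators and denominators of size $\exp O(3^k)$. The same is true of the entries of the inverse matrix. Hence there is a positive integer $r\ll3^k$ such that
\begin{equation}\label{lattice}
N^{r}\slt(\oo_N)\ \subset\ \sum_{b=1}^d\ZZ_N\,\mu X_b\ \subset\ N^{-r}\slt(\oo_N).
\end{equation}

Let $s\ge4r+5$ and $g\in\GG(s)$. Dividing by half the trace, write $g=1+N^{s-1}Y$ with $Y\in\slt(\oo_N)$. By \eqref{lattice} there are $n_b\in N^{s-1-r}\ZZ_N$ with $\sum n_b\mu X_b=N^{s-1}Y$. Each term $n_b\mu X_b$ is divisible by $N^{s-1-2r}$. The elements $\exp(n_b\mu X_b)$ are limits of powers of conjugates of $A_k^M$, so they lie in $H_k$. Their product is congruent to $1+N^{s-1}Y$ modulo $N^{2(s-1-2r)-1}$, and hence modulo $N^{s+1}$.

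We have shown that $\GG(s)\subset H_k\,\GG(s+1)$ for all $s\ge4r+5$. Since $H_k$ is closed, it contains $\GG(4r+5)$.
\qed

Let $\xi=(\xi_\nu)_{\nu\mid N}$ and $\Omega_k:=H_k\xi$. By Lemma~\ref{open}, $\Omega_k$ is an open subset of $\prod_{\nu\mid N}\PP^1(K_\nu)$.

\begin{lemma}\label{steer}
For every $\eta\in\Omega_k$ there is a non-empty word $w$ in $A_k,B_k$, without inverses and of length at most $\exp O(3^k)$, such that $w^{-1}\eta\in\Omega_{k+1}$.
\end{lemma}

\proof Write $\eta=g\xi$ with $g\in H_k$, and put $H':=H_k\cap\GG(s_{k+1})$. Then
$$
[H_k:H']\le[\mathcal K:\mathcal K\cap\GG(s_{k+1})]\le\exp O(3^k).
$$
The semigroup generated by $A_k,B_k$ is dense in $H_k$, so it acts transitively on the finite set $H_k/H'$. A shortest non-empty word $w$ with $wH'=gH'$ has length at most $[H_k:H']$. By Lemma~\ref{open} we have $H'\subset H_{k+1}$, and so $w^{-1}\eta\in H'\xi\subset\Omega_{k+1}$.
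\qed

\subsection{Constructing the staircase}

\noindent{\em Stage 1.} By weak approximation, the open set $\Omega_0$ contains a point of $\PP^1(K)$. Conjugating $I$ and $J$ by an element of $\GL_2(K)$ moves $\Omega_0$ by that element. So we may choose $I,J$ in such a way that $\varpi\in\Omega_0$. Lemma~\ref{steer} then provides words $w_k$ in $A_k,B_k$, of length at most $\exp O(3^k)$, such that
\begin{equation}\label{words}
(w_0w_1\cdots w_{k-1})^{-1}\varpi\in\Omega_k\qquad\text{for all }k\ge0 .
\end{equation}

\noindent{\em Stage 2.} Read the infinite word $w_0w_1w_2\cdots$ from the left. For a letter $A_k$ take the domino $\Theta^k(2,1)$, and for a letter $B_k$ take $\Theta^k(2,5)$. Place these dominoes side by side on the horizontal axis, starting at the origin. Let $x_k$ be the abscissa at which the dominoes of level $k$ begin. The dominoes fill the staircase \eqref{stair}, and $x_k\le\exp O(3^k)$. Each of them begins at an even abscissa.

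For $k'\ge k$, the lowest $3^k$ rows of a domino of level $k'$ are the image under $\Theta^k$ of a row of even length. So the strip $[x_k,\infty)\times[0,3^k]$ is a translate, by an even amount, of the image under $\Theta^k$ of an array with one row. This gives (a). By Lemma~\ref{subst} each strip is admissible. Every interior vertex of the staircase is interior to one of the strips, so the whole array is admissible.

\vspace*{2ex}

\noindent{\em Stage 3.} Give the first bottom edge the frame $1$. Every domino is followed on the bottom row by a cell with label $2$. So its bottom joints, including the last one, are those of Lemma~\ref{AB}. This gives (b). It also shows that the first bottom frame $G$ of a domino is the product of the letters preceding it.

Suppose that the domino has level $k$. Then $G\in w_0\cdots w_{k-1}H_k$. By \eqref{words} we have $G^{-1}\varpi=g\xi$ for some $g\in H_k$. Let $\nu\mid N$. By Lemma~\ref{seg}, the group $H_k$ fixes $\Sigma_{k,\nu}$ apart from a final piece of length $O(1)$. So, apart from this piece, $\Sigma_{k,\nu}$ lies on the ray $[o_\nu,G^{-1}\varpi)$. Since $G$ fixes $o_\nu$, the segment $G\Sigma_{k,\nu}$ lies within $O(1)$ of $[o_\nu,\varpi)$.

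By Lemma~\ref{seg} again, $g_eo_\nu$ lies within $O(1)$ of $G\Sigma_{k,\nu}$ for every edge $e$ of the domino. This gives (c), and completes the proofs of Theorems~\ref{th4}, \ref{th1} and~\ref{th2}.
\qed

\section{The limits of the construction}\label{final}

\noindent$\bullet$ {\em Real numbers and the prime $2$.} If $z$ is a power of $2$ then $1+z^2\equiv2\pmod3$, and \eqref{norm} has no rational solution. This is why Theorem~\ref{th1} is stated over $\QQ(i)$. Over $\QQ$ we must let $3$ divide $z$. The frames then have to be matched with $D^{-n}$ in two trees at once, and the error term in Lemma~\ref{drift} produces the power of $n$ in Theorem~\ref{th2}. Whether {\bf[B1]} fails for some real number and some $N$ remains open.

\vspace*{2ex}

\noindent$\bullet$ {\em Small denominators.} The condition $\log|q|\ge\exp(Cn)$ reflects the length of the words in Lemma~\ref{steer}. Above the staircase the construction gives no information. Removing this condition from Theorem~\ref{th1} would disprove the $2$-adic Littlewood conjecture itself over the Gaussian integers. It would already be interesting to replace it by $\log|q|\ge n^C$.

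\end{document}
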